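# Indexing Weighted Sequences below $nz$ Time and Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *weighted sequence* assigns a probability distribution over the alphabet to each of its $n$ positions. A pattern of length $m$ occurs wherever it is generated with probability at least $\frac1z$. Barton et al. [5] index such a sequence over a constant-sized alphabet in $O(nz)$ time and space, with optimal query time. We reduce both bounds polynomially when $z$ is large. For every $\varepsilon>0$ there is a constant $C$ such that, if $z\ge n^C$ and $1\le\tau\le z$, then an index of size $O(nz/\tau)$ can be built deterministically in $O(nz/\tau)$ time and answers decision and counting queries in $O(m+\tau^\varepsilon)$ time. In particular, the optimal $O(m)$ query time can be kept while the size and the construction time drop by any fixed power of $\log z$. For every $z=n^{\Omega(1)}$ we also give a combinatorial index of size $S=O(nz^{1-\alpha})$ with query time $(m\log n)^{O(1)}S^\alpha$. Finally, we prove that an index which only adds up stored counts cannot attain the first trade-off.

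## 1 Introduction

We study *weighted sequences*, in which each position holds a distribution over letters instead of a single letter. They describe sequencing reads with quality scores, noisy measurements and collections of binding profiles.

In the *Weighted Indexing* problem we preprocess a weighted sequence $X$ of length $n$ and a threshold $\frac1z$. A query gives a string $P$ of length $m$ and asks about the positions where $P$ has probability at least $\frac1z$. We may have to decide whether such a position exists, to count these positions, or to report them. We denote their number by $\mathit{occ}$.

For each $m$, up to $nz$ different patterns occur in $X$, although $X$ itself takes only $O(n)$ words. An index that enumerates them therefore becomes expensive as $z$ grows. We ask whether the enumeration can be avoided.

### 1.1 Previous Results

Amir et al. [3] obtained optimal queries with size $O(nz^2\log z)$. Barton et al. [6, 5] reduced the size and the construction time to $O(nz)$. Their index answers decision and counting queries in $O(m)$ time and reporting queries in $O(m+\mathit{occ})$ time. An array-based version [8] and support for aggregate queries [4] followed, both in $O(nz)$ space.

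Two later results use less space. Gabory et al. [15] obtain expected size $O(n+\frac{nz}{\ell}\log z)$ for patterns of length at least $\ell$, with query bounds that hold in expectation. Pissis and Thankachan [19] give a compact index for strings with a property. Applied to the strings constructed in [5], it answers decision queries in $O(m)$ time using $O(nz(\log\log nz)^2)$ bits, which saves less than one logarithmic factor.

The general tool for larger savings is function inversion [14]; see [7] for its use in indexing with mismatches. It saves a factor $\tau$ in space at a worst-case query cost of about $\tau^3$. Its preprocessing visits the whole domain, which here would have size $nz$.

### 1.2 Our Contribution

Our main result is a deterministic index with **size and construction time $O(nz/\tau)$** that answers decision and counting queries in **$O(m+\tau^\varepsilon)$ time** (Theorem 1 and Corollary 2). Here $\varepsilon>0$ is any constant, and $z$ must be at least a power of $n$ that depends on $\varepsilon$. Reporting takes an additional $O((\tau m)^\varepsilon\log n)$ time per occurrence.

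For any constant $c$ and a sufficiently large power $z$ of $n$, this gives the following bounds.

| Size and construction time | Decision and counting time |
|---|---|
| $O(nz/\log^c z)$ | $O(m)$ for all patterns |
| $O(nz/\ell^c)$ | $O(m)$ for patterns with $m\ge\ell$ |
| $O(z/n^c)$ | $O(m+n^{1/c})$ for all patterns |

To our knowledge, no earlier index for arbitrary patterns has such queries and a construction time polynomially below $nz$.

The required power of $n$ is very large, so we also give an index that works for every $z=n^{\Omega(1)}$ (Theorem 3). It saves a factor $\tau$ in space with query time at most $(m\log n)^{O(1)}\tau^{1+\log n/\log z}$. The exponent of $\tau$ is below 3 once $z>\sqrt n$, and it tends to 1 as $\log z/\log n$ grows. We show that 1 is the limit for indexes that only add up stored counts (Theorem 4).

### 1.3 Comparison of Our Techniques with the Previous Work

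From [5] we take the idea of measuring a string by its probability multiplied by $z$ and rounded down. We use this measure to cut the two ends of a pattern into pieces. Once all letters outside two pieces are fixed, the numbers of occurrences form a matrix indexed by the contents of those pieces. Matoušek's technique for dominance counting [18] turns this matrix into a thin matrix product and a sparse correction.

Alman and Vassilevska Williams [2] showed that entries of a thin product can be retrieved quickly after a preprocessing that takes less time than writing the product down; see also [17]. They build on Schönhage [20] and Coppersmith [11]. Section 3 follows their plan: many small products share one table, and the encoding of a band of rows is reused against every band of columns. We need a saving that is an arbitrarily large power of the query time, and we prove such a version in full. Our form of the identity uses characters, with vectors resembling the bounded matching vector families of [13].

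The second index splits lists into short and long ones, as in data structures for set intersection [10, 12]. Its analysis is a variant of the entropy proof of the Loomis–Whitney inequality. The lower bound is in the spirit of the semigroup model [9] and uses a random instance, as do the lower bounds for indexing in [1].

### 1.4 Structure of the Paper

Section 3 develops the matrix data structure and Section 4 the decomposition of patterns. They are combined in Section 5. Section 6 presents the index for smaller $z$, and Section 7 the lower bound. Section 8 states what remains open.

## 2 Preliminaries

The alphabet $\Sigma$ has constant size $\sigma\ge2$. We write $[k]=\{1,\dots,k\}$ and take logarithms to base 2. A set of strings is *prefix-free* if none of its elements is a prefix of another.

A weighted sequence $X$ of length $n\ge2$ consists of distributions $p_1,\dots,p_n$ on $\Sigma$. For a string $A$ let
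$$\mathit{Prob}(A,i)=\prod_{j=1}^{|A|}p_{i+j-1}(A[j]),\qquad t_i(A)=\lfloor z\cdot\mathit{Prob}(A,i)\rfloor .$$
Both values are 0 if $A$ runs past the end of $X$. We say that $A$ *occurs* at $i$ if $t_i(A)\ge1$, and we denote the set of such positions by $\mathit{Occ}(A)$.

**Problem 1 (Weighted Indexing).**
*Input:* a weighted sequence $X$ and a threshold $\frac1z$.
*Queries:* given $P$, decide whether $\mathit{Occ}(P)$ is empty, count its elements, or report them.

As noted in [5], $\sum_{c\in\Sigma}t_i(Ac)\le t_i(A)$. Induction gives the following.

**Observation 1.** *If $\mathcal A$ is a prefix-free set of strings that start with $A$, then $\sum_{A'\in\mathcal A}t_i(A')\le t_i(A)$.*

**Our model of computations.** As in [5], we use a word RAM with words of $\Omega(\log(nz))$ bits. Multiplying two probabilities, comparing them, and computing $\lfloor zp\rfloor$ take constant time. Sizes are measured in words. A *dictionary* is the structure of [16]: it stores $r$ keys of $O(1)$ words in $O(r)$ space, is built deterministically in $O(r\log r)$ time, and answers lookups in constant time.

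Constant factors in time and space bounds may depend on $\sigma$ and on the constants $E$ and $\varepsilon$ below.

## 3 Many Matrix Products in One Table

### 3.1 An Identity

Fix a power of two $s\ge64$, an integer $h\ge1$, and a prime field $\mathbb F$ with an element $\omega$ of order $s$. Let
$$K=\mathbb Z_s^h,\qquad \Gamma=\mathbb Z_s^{128sh},\qquad L=2^{sh/16}.$$
We identify $K$ with $\{0,\dots,s-1\}^h$ and define two disjoint subsets of it:
$$\mathsf{Hi}=\{s/2,\dots,s-1\}^h,\qquad \mathsf{Lo}=\{\varphi\in K:\varphi_1+\dots+\varphi_h\le sh/16\}.$$
Then $|\mathsf{Hi}|=(s/2)^h$ and $|\mathsf{Lo}|\le\binom{sh/16+h}{h}\le(e(s/16+1))^h\le(s/4)^h$.

**Lemma 1.** *In $|\Gamma|^{O(1)}$ time one can construct injective homomorphisms $u_1,\dots,u_L:K\to\Gamma$ and maps $v_1,\dots,v_L:K\to\Gamma$ with the following property. For all $\ell,\ell'\in[L]$ and $\kappa\in K$ there is $\varphi\in K$ such that*
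$$\langle v_{\ell'}(\kappa),u_\ell(t)\rangle=\langle\varphi,t\rangle\quad\text{for all }t\in K,$$
*where $\varphi=\kappa$ if $\ell=\ell'$, and $\varphi\in\mathsf{Lo}$ otherwise.*

*Proof.* Consider words $w:[h]\times[s]\to[128]$. The fraction of words that agree with a given word in at least $sh/16$ places is at most
$$\binom{sh}{sh/16}128^{-sh/16}\le(e/8)^{sh/16}<1/L .$$
Hence a greedy search finds words $w_1,\dots,w_L$ such that any two agree in fewer than $sh/16$ places.

Index the coordinates of $\Gamma$ by $[h]\times[s]\times[128]$. The vector $u_\ell(t)$ has the entry $t_p$ at $(p,q,w_\ell(p,q))$ for all $p,q$. The vector $v_\ell(\kappa)$ has the entry 1 at $(p,q,w_\ell(p,q))$ whenever $q\le\kappa_p$. All other entries are zero. The claim then holds with
$$\varphi_p=|\{q\le\kappa_p:w_\ell(p,q)=w_{\ell'}(p,q)\}|.\qquad\square$$

Let $b=|\Gamma|/s^h$, and let $\mathcal C_{\ell,1},\dots,\mathcal C_{\ell,b}$ be the cosets of $u_\ell(K)$ in $\Gamma$. The next lemma expresses $Lb^2$ inner products through a single table with $|\Gamma|^2$ entries. The error is again an inner product, but of smaller dimension.

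**Lemma 2.** *Let vectors $x_{\ell,a},y_{\ell,a}\in\mathbb F^{|\mathsf{Hi}|^2q}$ be given for $\ell\in[L]$ and $a\in[b]$. In $q|\Gamma|^{O(1)}$ time one can compute*

- *from the vectors $x$ alone, a table $F:\Gamma^2\to\mathbb F^q$ and vectors $x'_{\ell,a,a'}\in\mathbb F^{|\mathsf{Lo}|^2q}$,*
- *from the vectors $y$ alone, a table $G:\Gamma^2\to\mathbb F^q$ and vectors $y'_{\ell,a,a'}\in\mathbb F^{|\mathsf{Lo}|^2q}$,*

*such that, for all $\ell\in[L]$ and $a,a'\in[b]$,*
$$\langle x_{\ell,a},y_{\ell,a'}\rangle=s^{-2h}\sum_{g\in\mathcal C_{\ell,a}}\ \sum_{g'\in\mathcal C_{\ell,a'}}\langle F(g,g'),G(g,g')\rangle-\langle x'_{\ell,a,a'},y'_{\ell,a,a'}\rangle.\tag{1}$$

*Proof.* Split each input vector into parts of dimension $q$, indexed by $(\kappa,\kappa')\in\mathsf{Hi}^2$. Let $a_\ell(g)$ be the index of the coset of $u_\ell(K)$ that contains $g$. Put
$$\psi_{\ell,\kappa,\kappa'}(g,g')=\omega^{\langle v_\ell(\kappa'),g'\rangle-\langle v_\ell(\kappa),g\rangle}$$
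and define
$$F(g,g')=\sum_{\ell,\kappa,\kappa'}\psi_{\ell,\kappa,\kappa'}(g,g')\,x_{\ell,a_\ell(g)}[\kappa,\kappa'],$$
$$G(g,g')=\sum_{\ell,\kappa,\kappa'}\psi_{\ell,\kappa,\kappa'}(g,g')^{-1}\,y_{\ell,a_\ell(g')}[\kappa,\kappa'].$$

Fix $\ell,a,a'$, and let $c,c'$ be the lexicographically first elements of $\mathcal C_{\ell,a}$ and $\mathcal C_{\ell,a'}$. Substitute $g=c+u_\ell(t)$ and $g'=c'+u_\ell(t')$. As functions of $(t,t')\in K^2$, the tables have unique Fourier expansions
$$F=\sum_{\varphi,\varphi'\in K}\hat F[\varphi,\varphi']\,\omega^{\langle\varphi',t'\rangle-\langle\varphi,t\rangle},\qquad G=\sum_{\varphi,\varphi'\in K}\hat G[\varphi,\varphi']\,\omega^{\langle\varphi,t\rangle-\langle\varphi',t'\rangle}.$$

Lemma 1 tells us where each summand of $F$ and $G$ contributes.

- The summands indexed by $(\ell,\kappa,\kappa')$ contribute only at $(\kappa,\kappa')\in\mathsf{Hi}^2$. They add $\psi\,x_{\ell,a}[\kappa,\kappa']$ to $\hat F$ and $\psi^{-1}y_{\ell,a'}[\kappa,\kappa']$ to $\hat G$, where $\psi=\psi_{\ell,\kappa,\kappa'}(c,c')$.
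- A summand of $F$ with first index $\ell'\ne\ell$ is a function of $t$ multiplied by $\omega^{\langle\varphi',t'\rangle}$ for some $\varphi'\in\mathsf{Lo}$. It contributes only on $K\times\mathsf{Lo}$.
- Symmetrically, a summand of $G$ with first index $\ell'\ne\ell$ contributes only on $\mathsf{Lo}\times K$.

Since $\mathsf{Hi}$ and $\mathsf{Lo}$ are disjoint, the supports of $\hat F$ and $\hat G$ meet only within $\mathsf{Hi}^2\cup\mathsf{Lo}^2$. On $\mathsf{Hi}^2$, only summands of the first kind contribute.

By orthogonality of characters, the normalised double sum in (1) equals $\sum_{\varphi,\varphi'}\langle\hat F[\varphi,\varphi'],\hat G[\varphi,\varphi']\rangle$. The part of this sum over $\mathsf{Hi}^2$ is $\langle x_{\ell,a},y_{\ell,a'}\rangle$. We let $x'_{\ell,a,a'}$ and $y'_{\ell,a,a'}$ be the restrictions of $\hat F$ and $\hat G$ to $\mathsf{Lo}^2$, which gives (1). Evaluating all sums directly takes the stated time. $\square$

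### 3.2 Inner Product Queries

Computing $F$ and $G$ is expensive. We recover this cost by pairing each table $F$ with many tables $G$.

**Lemma 3.** *For every integer $E\ge2$ there is an integer $C_1=O(E\log^2E)$ with the following property. Let $D\ge2$ and $M\ge D^{C_1}$. Vectors $x_1,\dots,x_M,y_1,\dots,y_M\in\{0,1\}^D$ can be preprocessed in $O(M^2/D)$ time so that any $\langle x_a,y_{a'}\rangle$ can be computed in $O(D^{1/E})$ time.*

*Proof.* Let $s\ge64$ be the least power of two with $s\ge256E\log s$, so that $s=O(E\log E)$. Set
$$\Delta=2E\log s,\qquad h=\lfloor(\log D)/\Delta\rfloor .$$
If $h=0$, then $D=O(1)$ and we answer queries directly. Otherwise $\frac{\log D}{2\Delta}\le h\le\frac{\log D}{\Delta}$, and therefore
$$s^{2h}\le D^{1/E},\qquad D\le4^{h\Delta}\le D^2,\qquad L\ge D^4,\qquad|\Gamma|\le D^{64s/E}=D^{O(\log E)}.$$
By the prime number theorem for arithmetic progressions, there is a prime congruent to 1 modulo $s$ that exceeds $D$ and is $O(D)$. We compute modulo this prime, which determines the answers. The prime, $\omega$, and the lists of all cosets are found in $|\Gamma|^{O(1)}$ time.

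Let $B=b\sqrt L\le|\Gamma|^2$. We pad the vectors with zeros to dimension $|\mathsf{Hi}|^24^{h\Delta}$. We also pad $M$ to a multiple of $B^\Delta$; for the $C_1$ chosen below, this at most doubles it.

*One round.* Divide the vectors $x$ into *bands* of $B$ vectors, and each band into $\sqrt L$ groups of $b$ vectors. Do the same for the vectors $y$. Identify $[L]$ with $[\sqrt L]^2$. For $\ell=(\ell_1,\ell_2)$, let $x_{\ell,a}$ be the $a$-th vector of group $\ell_1$ in an $x$-band, and let $y_{\ell,a'}$ be the $a'$-th vector of group $\ell_2$ in a $y$-band.

Apply Lemma 2 to each band separately. For every pair of an $x$-band and a $y$-band, store the $|\Gamma|^2$ values $\langle F(g,g'),G(g,g')\rangle$. For each of the $B^2$ triples $(\ell,a,a')$, form a new instance. It has one vector $x'_{\ell,a,a'}$ from each $x$-band and one vector $y'_{\ell,a,a'}$ from each $y$-band.

By (1), a query reduces to reading $s^{2h}$ stored values and making one query in one new instance. A new instance has $B$ times fewer vectors. After padding with zeros, their dimension is exactly $4^h$ times smaller.

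*Recursion.* We perform $\Delta$ rounds and store the final vectors, whose dimension is $|\mathsf{Hi}|^2\le s^{2h}$. A query takes $O(\Delta s^{2h})=O(D^{1/E})$ time.

After $j$ rounds there are $B^{2j}$ instances with $M/B^j$ vectors on each side. So the tables of any one round have
$$M^2|\Gamma|^2/B^2=M^2s^{2h}/L\le M^2/D^3$$
entries in total. Each entry is an inner product of dimension at most $D^2$, so all tables take $O(M^2/D)$ time.

There are $O(MB^\Delta)$ bands over all rounds, and each takes $|\Gamma|^{O(1)}$ time. This amounts to $M|\Gamma|^{2\Delta+O(1)}=MD^{O(E\log^2E)}$. For a suitable $C_1=O(E\log^2E)$ it is $O(M^2/D)$. $\square$

### 3.3 Threshold Queries

Suppose that we are given $d\ge1$ pairs of vectors $(\xi_i,\eta_i)$, each vector consisting of $M$ probabilities. For $a,a'\in[M]$ let
$$\mathit{Ans}(a,a')=\{i\in[d]:\xi_i(a)\,\eta_i(a')\ge\tfrac1z\}.$$

**Lemma 4.** *For every integer $E\ge2$ there is an integer $C_2=O(E\log^2E)$ with the following property. For integers $R\ge2$ and $M\ge R^{C_2}$, the vectors can be preprocessed in $O(dM^2\log^2(dM)/R)$ time so that $|\mathit{Ans}(a,a')|$ can be computed in $O(R^{1/E})$ time. Reporting the set takes an additional $O(R^{1/E}\log(2d))$ time per element.*

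*Proof.* First let $d\le R^2$. For each $i$, order the indices $a'$ by non-increasing $\eta_i(a')$ and cut this order into $R$ blocks of size at most $\lceil M/R\rceil$. For fixed $i$ and $a$, the indices $a'$ with $i\in\mathit{Ans}(a,a')$ form a prefix of the order, which we find by binary search.

Set $x_a[i,r]=1$ if block $r$ lies inside this prefix, and set $y_{a'}[i,r]=1$ if $a'$ belongs to block $r$. All other entries are zero. Then $\langle x_a,y_{a'}\rangle$ counts every $i\in\mathit{Ans}(a,a')$, except those for which $a'$ lies in the partly covered block. There are $O(dM^2/R)$ such triples $(i,a,a')$. We list them and store their number for each $(a,a')$ in a dictionary. The inner products are handled by Lemma 3 with dimension $R^3$ and parameter $3E$, which determines $C_2$.

If $d>R^2$, split the pairs into at most $2d/R^2$ groups of size at most $R^2$. Preprocess each group as above, ask it all $M^2$ queries, and add the answers into one table. The queries take $O(dM^2R^{1/E}/R^2)=O(dM^2/R)$ time.

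In both cases the construction takes $O(dM^2\log M/R)$ time. For reporting, build this structure for every node of a balanced binary tree over $[d]$, and descend only into nodes with a positive count. $\square$

## 4 Cutting Patterns into Pieces

In this section and the next we fix $E\ge2$ and an integer $\tau\ge1$. Let $f=28C_2$, and assume that
$$z\ge(n\tau)^{8f+5}.\tag{2}$$
We treat every pattern length separately. Fix $m$ with $\frac12\log_\sigma z<m\le n$, so that $\log(nz)=O(m)$. Define
$$N=nz,\quad\lambda=2\tau m,\quad k=\Big\lceil\frac{\log 2n}{\log\lambda}\Big\rceil,\quad U=\lambda^f,\quad M=\sigma mU .$$
Then $k=O(m)$ and $2n\le\lambda^k\le2n\lambda\le(n\tau)^4$. Hence $U^k\le(n\tau)^{4f}$, and (2) gives
$$nm^3U^{2k}=O(N/\lambda^2).\tag{3}$$
Positions $i$ range over $[n-m+1]$.

For a string $A$ of length at most $m$, let $\Phi(A)=\sum_it_i(A)$. This value is at most $N$ and does not increase when $A$ is extended. A *head* is a string $H$ with $\Phi(H)\le N/U^k$ none of whose proper prefixes satisfies this inequality. Heads form a prefix-free set, so a pattern starts with at most one head.

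For a head $H$ and $0\le j\le k$, let $H_j$ be its shortest prefix with $\Phi(H_j)\le N/U^j$. Thus $H_0$ is empty and $H_k=H$. The $j$-th *piece* of $H$ is the part of $H_j$ that follows $H_{j-1}$. A piece may be empty.

**Lemma 5.**

1. *There are at most $\sigma mU^k$ heads, and fewer than $U^k$ patterns of length $m$ have no head.*
2. *Given $j$ and $H_{j-1}$, there are at most $M$ possibilities for $H_j$.*
3. *If a head $H$ occurs at $i$, then $\mathit{Prob}(H,i)<2n/U^k\le(\lambda/U)^k$.*

*Proof.* For part 2, note that $\Phi(H_{j-1})\le N/U^{j-1}$. By Observation 1, fewer than $U$ extensions of $H_{j-1}$ of any given length have $\Phi>N/U^j$. Either $H_j=H_{j-1}$ is forced, or $H_j$ is obtained by appending a letter to such an extension of length less than $m$. Part 1 follows in the same way, starting from the empty string and using the threshold $N/U^k$. For part 3,
$$z\cdot\mathit{Prob}(H,i)<t_i(H)+1\le2t_i(H)\le2\Phi(H)\le2nz/U^k.\qquad\square$$

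Consider the pairs $(i,H)$ such that the head $H$ occurs at $i$. The *mass* of such a pair is $t_i(H)$. By Observation 1, the total mass is at most $N$. Let $\pi_j$ be the probability of the $j$-th piece at its position $i+|H_{j-1}|$. We call $j$ *usable* for $(i,H)$ if $\pi_j\le\lambda^7/U$.

Erasing a usable piece raises the probability by a factor close to $M$, the number of ways to fill the gap. The next lemma shows that a few indices provide a usable piece for almost all of the mass.

**Lemma 6.** *In $O(nm^3U^k)$ time one can find a set $J\subseteq[k]$ of size $O(\log\lambda)$ such that the pairs with no usable index in $J$ have total mass $O(N/\lambda^3)$.*

*Proof.* Call a pair *regular* if $\pi_j\ge\lambda^{-5}/U$ for all $j$. We first bound the mass of the other pairs. Fix $i$ and $j$. The possible strings $A=H_{j-1}$ form a prefix-free set, so $\sum_A\mathit{Prob}(A,i)\le1$. Each $A$ has at most $M$ continuations $H_j$. If $\pi_j<\lambda^{-5}/U$, then the heads starting with $H_j$ have mass at most
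$$t_i(H_j)\le z\cdot\mathit{Prob}(A,i)\,\lambda^{-5}/U .$$
So the irregular pairs have mass at most $kNM/(\lambda^5U)=O(N/\lambda^3)$.

For a regular pair, more than half of the indices are usable. Otherwise we would have
$$\mathit{Prob}(H,i)=\prod_j\pi_j\ge\lambda^{7k/2-5k/2}/U^k=(\lambda/U)^k,$$
contrary to Lemma 5(3).

We now repeatedly add to $J$ the index that is usable for the largest mass of regular pairs not yet covered. By averaging, each step covers at least half of that mass. After $\lceil3\log\lambda\rceil=O(m)$ steps, at most $N/\lambda^3$ remains.

The trie of heads has $O(mU^k)$ nodes, and we build it by evaluating $\Phi$ in $O(nm)$ time per node. Each greedy step inspects $O(nmU^k)$ pairs in $O(m)$ time each. $\square$

Applying these definitions to the reversed sequence and reversed patterns gives *tails*, their pieces, and a set $J'$. In a pair $(i,T)$, the tail $T$ ends at position $i+m-1$.

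## 5 Weighted Index

For the fixed length $m$, we build four components, each in $O(N/\lambda^2)$ time.

**Degenerate patterns.** A pattern is *degenerate* if it has no head, has no tail, or has a head and a tail that overlap. In the last case the head and the tail determine it. By Lemma 5(1), there are $O(m^2U^{2k})$ degenerate patterns. We find their occurrences naively and store them, with their number, in a trie. We also build the tries of heads and of reversed tails, and the sets $J$ and $J'$. The time bound follows from (3).

**Cores.** Every other pattern has the form $P=HZT$ with head $H$ and tail $T$. If $P$ occurs at $i$, then Lemma 5(3) gives $\mathit{Prob}(Z,i+|H|)\ge U^k/(2N)$.

A *core* is a string of length at most $m$ that has at least this probability at some position of $X$. There are at most $2N/U^k$ cores for each position and length. Backtracking builds their trie in $O(nmN/U^k)$ time. This is $O(N/\lambda^2)$, because $U^k\ge2n\lambda^{f-1}$.

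**Exceptional occurrences.** An occurrence of $HZT$ at $i$ is *exceptional* if $(i,H)$ has no usable index in $J$, or $(i,T)$ has none in $J'$. A pair $(i,H)$ extends to at most $t_i(H)$ occurrences of length $m$, and backtracking lists them in $O(m\,t_i(H))$ time. The same holds for tails.

By Lemma 6, we can therefore list all exceptional occurrences, and remove duplicates, in $O(mN/\lambda^3)$ time. We store their lists and counts in a dictionary whose keys are the trie nodes of $H$, $Z$ and $T$.

**Templates.** Two heads belong to the same *$j$-class* if they have equal lengths, their $j$-th pieces occupy the same positions, and they agree outside these pieces. By Lemma 5(2), a class has at most $M$ elements. For each head and each $j\in J$, we store its class and its number within the class. We also keep a trie of the classes, with the erased letters replaced by placeholders. Tails are treated likewise. By (3), this fits in the time bound.

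A *template* consists of indices $j\in J$ and $j'\in J'$, a $j$-class of heads, a core, and a $j'$-class of tails, with lengths summing to $m$. It fixes all letters of a pattern outside two pieces. Its *list* contains the positions $i$ at which the fixed letters have joint probability at least $U^2/(\lambda^{14}z)$.

**Lemma 7.** *The lists have total length $O(N\lambda^{22}/U^2)$, and all non-empty lists can be generated in $O(N\lambda^{23}/U^2)$ time.*

*Proof.* There are at most $k^2(m+1)^6=O(\lambda^8)$ ways to choose $j$, $j'$, the lengths of the head and the tail, and the endpoints of the two pieces. For each choice and each $i$, at most $z\lambda^{14}/U^2$ assignments of the fixed letters reach the required probability. Backtracking finds them in $O(mz\lambda^{14}/U^2)$ time. We look up each assignment in the tries, discard it if it is not a template, and group the rest by sorting. This takes $O(m)$ time per assignment. $\square$

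Consider a template with core $Z$ and a position $i$ on its list. For heads $H$ and tails $T$ in its two classes, define
$$\xi_i(H)=\begin{cases}\mathit{Prob}(HZ,i)&\text{if $H$ occurs at $i$ and $j$ is its least usable index in $J$,}\\0&\text{otherwise,}\end{cases}$$
$$\eta_i(T)=\begin{cases}\mathit{Prob}(T,i+m-|T|)&\text{if $T$ occurs there and $j'$ is its least usable index in $J'$,}\\0&\text{otherwise.}\end{cases}$$
We pad these vectors with zeros to length $M$. For every template with a non-empty list, we apply Lemma 4 with $R=\lambda^{28}$. This is allowed, since $M\ge U=R^{C_2}$. The resulting structures are reached through a dictionary of templates.

By Lemma 7, computing the vectors takes $O(mM\cdot N\lambda^{22}/U^2)=O(N\lambda^{24}/U)$ time, which is $O(N/\lambda^2)$. The applications of Lemma 4 take
$$O\Big(\frac{N\lambda^{22}}{U^2}\cdot\frac{M^2m^2}{\lambda^{28}}\Big)=O(N/\lambda^2)$$
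time.

### 5.1 Queries and Correctness

Given $P$, we find its head and tail in $O(m)$ time. If $P$ is degenerate, its answer is stored. Otherwise $P=HZT$, and we locate $Z$ in the trie of cores. If it is absent, $P$ does not occur.

If $Z$ is present, we retrieve the exceptional occurrences of $P$. Then, for each $(j,j')\in J\times J'$, we look up the template of $P$ in constant time. If it is stored, we query $\mathit{Ans}(H,T)$ in its structure.

Every position in this set is a non-exceptional occurrence of $P$ whose least usable indices are $j$ and $j'$. Conversely, let $i$ be such an occurrence. The two erased pieces each have probability at most $\lambda^7/U$, so the fixed letters have probability at least $U^2/(\lambda^{14}z)$. Hence $i$ is on the list, and $\xi_i(H)\eta_i(T)=\mathit{Prob}(P,i)\ge\frac1z$. Thus the queried sets and the exceptional occurrences partition $\mathit{Occ}(P)$.

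### 5.2 Running Time Analysis

Given $0<\varepsilon\le\frac12$, take $E=\lceil112/\varepsilon\rceil$, so that $R^{1/E}\le\lambda^{\varepsilon/4}$. A counting query takes
$$O(m+\lambda^{\varepsilon/4}\log^2\lambda)=O(m+(\tau m)^{\varepsilon/2})=O(m+\tau^\varepsilon)$$
time. Reporting adds $O(\lambda^{\varepsilon/4}\log n)$ time per occurrence. The construction time over all lengths is $\sum_mO(N/(\tau m)^2)=O(nz/\tau)$.

There remain the $O(\sqrt z)$ patterns of length at most $\frac12\log_\sigma z$. We store all their answers in a trie, which takes $O(n^2\sqrt z)=O(nz/\tau)$ time by (2). Queries for these patterns take optimal time. We arrive at the main result.

**Theorem 1.** *For every constant $0<\varepsilon\le\frac12$ there is a constant $C=O(\frac1\varepsilon\log^2\frac1\varepsilon)$ with the following property. Let $X$ be a weighted sequence of length $n$ over a constant-sized alphabet, let $\tau\ge1$ be an integer, and let $z\ge(n\tau)^C$. Then an index of size $O(nz/\tau)$ can be constructed deterministically in $O(nz/\tau)$ time. It answers decision and counting queries in $O(m+\tau^\varepsilon)$ time, and reporting queries in $O(m+\tau^\varepsilon+\mathit{occ}\cdot(\tau m)^\varepsilon\log n)$ time.*

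**Corollary 2.**

1. *If $z\ge n^{C(1+2/\varepsilon)}$, then the bounds of Theorem 1 hold for every integer $\tau\in[1,z]$.*
2. *For every constant $c\ge2$ there is a constant $C'$ such that, if $z\ge n^{C'}$, then an index with size and construction time $O(nz/\log^cz)$ answers all decision and counting queries in $O(m)$ time.*

*Proof.* If $\tau\le n^{2/\varepsilon}$, Theorem 1 applies. Otherwise we store only $X$ and search it naively in $O(n^2)=O(\tau^\varepsilon)$ time.

For part 2, take $\varepsilon=1/c$, $\tau=\lceil\log^cz\rceil$ and $C'=2C$. Then $z\ge(n\tau)^C$, unless $z$ and hence $n$ are bounded by a constant. Patterns of length at most $\frac12\log_\sigma z$ are tabulated. For all others, $\tau^\varepsilon=O(\log z)=O(m)$. $\square$

## 6 Combinatorial Construction for Smaller $z$

We now erase a single cyclic interval of the pattern and scan the resulting lists. This needs no large power of $n$, but it reduces only the size and not the construction time.

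**Lemma 8.** *Fix a length $m$, a non-empty set $I$ of positions, and $0<\beta<1$. Let $V=|I|z^{1-\beta}$. There is a structure of size $O(m^3V)$ which, with access to $X$, computes $|\mathit{Occ}(P)\cap I|$ for any pattern of length $m$ in $O(m^5(m+\log n)V^\beta)$ time.*

*Proof.* A *mask* is an interval of $[m]$, possibly empty, or the complement of one. There are at most $4m^2$ masks. For each mask and each assignment of letters outside it, form the list of positions $i\in I$ at which these letters have joint probability at least $z^{\beta-1}$. The lists have total length at most $4m^2V$. Each pattern determines one list per mask.

Call a list *short* if it has at most $4\sigma m^3V^\beta$ elements, and *long* otherwise. There are at most $V^{1-\beta}/(\sigma m)$ long lists. Let $\mathcal Q$ be the set of patterns that have an occurrence in $I$ lying in none of their short lists.

We store the non-empty short lists, and the counts for the patterns in $\mathcal Q$, in tries. For $P\notin\mathcal Q$, we verify every position in its short lists and remove duplicates by sorting. This gives the query time. The size bound follows once we show that $|\mathcal Q|\le V$.

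Assume that $|\mathcal Q|\ge2$, and let $\Lambda=\log|\mathcal Q|$. Let $\nu(A)$ be the number of elements of $\mathcal Q$ with prefix $A$. For $P\in\mathcal Q$ put
$$x_j=\log\frac{|\mathcal Q|}{\nu(P[1..j])},\qquad \delta_j=x_j-x_{j-1},$$
so that $0=x_0\le x_1\le\dots\le x_m=\Lambda$. Choose $y\in[0,\Lambda)$ uniformly at random and let
$$W=\{j\in[m]:\ x_j\text{ or }x_j+\Lambda\text{ lies in }[y,y+\beta\Lambda)\}.$$
Each $j$ belongs to $W$ with probability $\beta$. The indices satisfying the first condition form an interval. Those satisfying the second form a prefix, and if that prefix is non-empty, the interval is a suffix. So $W$ is a mask. Let $j_0$ be the first index of the interval, or any index if $W$ is empty. Telescoping gives
$$\sum_{j\in W\setminus\{j_0\}}\delta_j\le\beta\Lambda.\tag{4}$$

Take an occurrence $i$ of $P$ that lies in none of its short lists. The values $-\log p_{i+j-1}(P[j])$ sum to at most $\log z$. For some $y$, their sum outside $W$ is therefore at most $(1-\beta)\log z$. The list of $P$ for this mask contains $i$, so it is long.

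Now fix a long list with mask $W$, an index $j_0$, and the letter at $j_0$. Generate a string from left to right. At positions in $W\setminus\{j_0\}$, extend the current prefix $A$ by $c$ with probability $\nu(Ac)/\nu(A)$, stopping if $\nu(A)=0$. At all other positions use the prescribed letter. Every consistent $P\in\mathcal Q$ satisfying (4) is generated with probability at least $|\mathcal Q|^{-\beta}$, so there are at most $|\mathcal Q|^\beta$ of them. Therefore
$$|\mathcal Q|\le\frac{V^{1-\beta}}{\sigma m}\cdot\sigma m\cdot|\mathcal Q|^\beta,$$
which gives $|\mathcal Q|\le V$. $\square$

**Theorem 3.** *Suppose that $\gamma=\log(nz)/\log z$ is bounded by a constant. Let $0\le\alpha\le1$ and $S=nz^{1-\alpha}$. There is an index of size $O(S)$ that answers counting queries in $(m\log n)^{O(\gamma)}S^\alpha$ time, and reporting queries in $1+\mathit{occ}$ times this bound. It can be constructed deterministically in $zn^{O(1)}$ time.*

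*Proof.* For each $m$, let $\theta=m^5\log(2n)$ and define $\beta$ by $z^\beta=z^\alpha\theta$.

If $\beta<1$, apply Lemma 8 to every node of a balanced binary tree over the positions. This takes $O(m^3nz^{1-\beta}\log n)=O(S/m^2)$ space. At every node,
$$V^\beta\le S^\alpha(nz)^{\beta-\alpha}=S^\alpha\theta^\gamma .$$
We count at the root, and we report by descending into nodes with a positive count.

If $\beta\ge1$, then $\theta^\gamma\ge(nz)^{1-\alpha}$, so $n\le S^\alpha\theta^\gamma$ and a naive search is fast enough.

The space sums to $O(S)$ over all $m$. The lists and the sets $\mathcal Q$ are found by direct enumeration. $\square$

For $\tau=z^\alpha$ we have $S^\alpha=\tau^{\gamma-\alpha}$, which gives the bound stated in Section 1.2. For $n^{\Omega(1)}\le z\le n$ and any constant $\delta>0$, the theorem gives size $O(n^{1+\delta})$ and polynomially sublinear counting time for patterns of polylogarithmic length.

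## 7 Lower Bound for Additive Indexes

An *additive index* is a family $\mathcal G$ of sets of positions, whose cardinalities are stored. The *cost* of a pattern $P$ is the least number of members of $\mathcal G$ and singletons whose union is $\mathit{Occ}(P)$. Finding these sets is free. Counting queries in [5] and in Theorem 3 have this form.

**Theorem 4.** *Fix constants $\rho>0$ and $0<\delta<1$, and let $z=n^\rho$. There is a weighted sequence of length $n$ over three letters, and a length $m=\log^{O(1)}n$, with the following property. Every additive index in which all patterns of length $m$ have cost at most $n^\delta$ satisfies $|\mathcal G|\ge nz/n^{\delta+o(1)}$.*

*Proof.* Let $n$ be large and set
$$r=\Big\lfloor\frac{\log n}{\log\log n}\Big\rfloor,\quad d=\lfloor z^{1/r}/3\rfloor,\quad q=\lfloor n^{(1-\delta)/r}/2\rfloor,\quad m=rdq+1 .$$
Both $d$ and $q$ are polylogarithmic and tend to infinity, and $(dq)^r=nz/n^{\delta+o(1)}$.

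The sequence consists of $\lfloor n/m\rfloor$ blocks, padded at the end with the letter 0. Block $i$ has an independent, uniformly random function $\phi_i:[r]\times[d]\to[q]$. It starts with the letter $\#$, followed by cells indexed by $(j,a,c)\in[r]\times[d]\times[q]$. If $\phi_i(j,a)=c$, the cell holds 1 with probability $1/d$ and 0 otherwise. Every other cell holds 0.

For a tuple $(a_j,c_j)_{j\in[r]}$, consider the pattern that starts with $\#$ and has ones exactly in the cells $(j,a_j,c_j)$. If $\phi_i(j,a_j)=c_j$ for all $j$, its probability in block $i$ is
$$\big(\tfrac1d(1-\tfrac1d)^{d-1}\big)^r\ge(3d)^{-r}\ge\tfrac1z .$$
Otherwise it is zero. The expected number of occurrences is $\mu=\lfloor n/m\rfloor/q^r\ge n^\delta2^r/(2m)$. By the Chernoff bound, with probability $1-o(1)$ all $(dq)^r$ patterns occur at least $\mu/2$ times.

Let $g=\lceil\log n/\log q\rceil+1=o(\log n)$ and $b=\lceil g\log m\rceil+2$. The probability that some $b$ of the functions $\phi_i$ all agree on $g$ arguments is at most
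$$n^b(rd)^gq^{-g(b-1)}\le q^{-b}m^g\le\tfrac14 .$$
Fix an outcome in which this does not happen and every pattern occurs at least $\mu/2$ times.

Since $2^r$ exceeds every power of $\log n$, we have $\mu/2>bn^\delta$. So each pattern uses a member of $\mathcal G$ with at least $b$ elements. The functions of the blocks in such a member agree on fewer than $g$ arguments. A pattern that uses this member is determined by the subset $\{(j,a_j):j\in[r]\}$ of these arguments. Hence one member serves at most $2^g=n^{o(1)}$ patterns, and $|\mathcal G|\ge(dq)^r/2^g$. $\square$

For example, at cost $n^{1/2}$ an additive index needs size $zn^{1/2-o(1)}$. For large $\rho$, Theorem 1 gives size $O(z)$ with query time $O(m+n^{1/4})$. Its bounds are therefore out of reach for additive indexes.

## 8 Conclusions

When $z$ is a sufficiently large power of $n$, neither the size nor the construction time $O(nz)$ is optimal for decision and counting queries. Both can be divided by any fixed power of $\log z$ with no loss in query time, and by $\tau$ at an additive cost of $\tau^\varepsilon$.

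The statement one would most like to have is size and construction time $O(nz^{1-\delta})$, for an absolute constant $\delta>0$, with $O(m+\mathit{occ})$ queries for every $z$. We have not proved it. Theorem 1 needs a very large exponent $C$, which we did not try to optimise, and it gives nothing for small $z$. Its reporting time per occurrence is not constant. Theorem 4 shows that an index proving the stronger statement cannot count by addition alone.
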